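\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\fM}{\mathbf{fM}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\BGL}{\mathsf{BGL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\underline{\operatorname{Hom}}}
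\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\holim}{\operatorname*{holim}}

\title{{\bf Commutative motivic functor models for $K$-theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\"ondigs, Spitzweck and {\O}stv{\ae}r represented $K$-theory by a commutative monoid in motivic symmetric spectra. We determine exactly when three stricter kinds of model exist. With coefficients in a subring $\Lambda\subseteq\Q$, $K$-theory is represented by a commutative monoid in motivic functors if and only if every prime is invertible in $\Lambda$ or nilpotent on the base. The same criterion governs commutative symmetric ring $\Omega$-spectra and, unstably, presheaves of simplicial commutative rings. In characteristic $p$ the $p$-local model is an explicit Bott inversion. Integral $K$-theory, its effective cover and algebraic cobordism have no commutative functor model over any nonempty base. The obstruction also applies in topology.
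\end{abstract}

\tableofcontents

\section{Introduction}

A coherently commutative multiplication on a motivic spectrum can be made strict in more than one sense. Commutative monoids in motivic symmetric spectra impose no condition beyond coherence, because the symmetric groups absorb the higher homotopies in positive levels. This mechanism is unavailable in level zero. It is also unavailable for motivic functors \cite{DRO}, which act on all maps between motivic spaces, including maps that are invariant under a permutation. The purpose of this paper is to decide when $K$-theory is commutative in these stronger senses. The answer depends on the characteristic of the base.
\vspace{0.1in}

Let $S$ be a nonempty noetherian scheme of finite Krull dimension, and let $\KGL$ represent homotopy algebraic $K$-theory over $S$. Write $\B={B\Gm}_+$ for the simplicial classifying space of the multiplicative group with a disjoint base point. By \cite{GS} and \cite{SO}, inverting the Bott element gives an isomorphism
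\begin{equation}\label{eq:snaith}
\Sigma^\infty\B[\beta^{-1}]\cong\KGL
\end{equation}
in $\SH(S)$. R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite{RSO} realized the left hand side as a commutative monoid $\KGL^\beta$ in motivic symmetric spectra. For a subring $\Lambda\subseteq\Q$ we write $\KGL_\Lambda$ for the corresponding localization, and $K_\Lambda$ for the presheaf of spaces $U\mapsto\Omega^\infty(K(U)\otimes\Lambda)$.

Evaluating a motivic functor $F$ on spheres gives a spectrum $\ev F$. We call $F$ \emph{homotopical} if it preserves motivic weak equivalences between cofibrant objects. A monoid $F$ \emph{represents} a ring spectrum $\EE$ if it is homotopical and there is an isomorphism $\ev F\cong\EE$ in $\SH(S)$ preserving the unit.

\begin{theorem*}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\KGL_\Lambda$ is represented by a commutative monoid in motivic functors.
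\item $\KGL_\Lambda$ is represented by a commutative monoid in motivic symmetric spectra which is an $\Omega$-spectrum, level zero included.
\item The ring object $K_\Lambda$ of the unstable motivic homotopy category is isomorphic to a presheaf of simplicial commutative rings.
\item Either $\Lambda=\Q$, or $\Lambda=\Z_{(p)}$ and $p$ is nilpotent on $S$.
\end{enumerate}
If (iv) holds, the models in (i) and (ii) can be chosen equivalent to $\Sigma^\infty\B[\beta^{-1}]\otimes\Lambda$ as $E_\infty$-algebras over $\Sigma^\infty\B$.
\end{theorem*}

Our model starts from loop spaces of the kind used in \cite{RSO}, following \cite{Sch}. We then divide out the symmetric group actions strictly. Ordinarily this destroys the homotopy type. In characteristic $p$, however, the \'etale classifying space of a finite $p$-group is $\A^1$-contractible, an observation going back to \cite[\S4.3]{MV}. We arrange the loop spaces so that their fixed points are controlled by these classifying spaces. Passing to orbits is then harmless at $p$.

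The converse is a general obstruction. If a prime $\ell$ is not nilpotent on $S$, no oriented ring spectrum with a unital map to $\KGL_{(\ell)}$ is represented by a commutative motivic functor (Theorem~\ref{thm:obstruction}). The proof is an integrality argument with cyclic powers, in the spirit of Atiyah \cite{At2}. It also corrects a statement in \cite{RSO}. There a functor model is proposed by applying a monoidal left Quillen functor to $\KGL^\beta$, without a cofibrant replacement. By the theorem, no commutative monoid represents integral $K$-theory in the above sense. The symmetric spectrum model of \cite{RSO} is not affected.
\vspace{0.1in}

Since \cite{RSO}, the $E_\infty$-structure on $\KGL$ has been shown to be unique \cite{NSO} and to extend to a normed structure \cite{BH}. Rectification in symmetric spectra now holds in great generality \cite{PS}, by means of positive model structures which give up level zero. The isomorphism (\ref{eq:snaith}) has a refinement without $\A^1$-invariance \cite{AI} and a global equivariant counterpart in topology \cite{Sch2}. None of these results decides (i)--(iii).

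In topology the comparison of commutative monoids in continuous functors with $E_\infty$-rings was left open in \cite{MMSS}. The closest earlier obstruction I know is due to Lawson \cite{La}, who showed that a free $E_\infty$-ring is not a commutative $\Gamma$-ring. Remark~\ref{rem:top} shows that $KU$, $ku$ and $MU$ are not commutative monoids even in continuous functors. The necessity of (iv) for (ii) and (iii) is an instance of Lewis's argument \cite{Le}. The implication from (iv) to (iii) is also short. The substance of the theorem lies in the remaining implications.

\section{A strict functor model}
\label{sec:model}

In this section we construct a commutative monoid $F_\Lambda$ in motivic functors. Condition (iv) will only be needed to identify it.

Let $\M$ be the category of pointed simplicial presheaves on smooth $S$-schemes of finite type, with the projective motivic model structure of \cite{DRO}. An object is fibrant if it is sectionwise Kan, $\A^1$-invariant, and satisfies Nisnevich excision. For a smooth subscheme $Z_0$ of a smooth scheme $Z$, let $C(Z,Z_0)$ be the simplicial mapping cone of $Z_{0+}\to Z_+$. It is cofibrant and belongs to the subcategory $\fM$ of finitely presentable objects. We put $T=C(\A^1,\Gm)$ and write $T^n$ for its smash powers.

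A motivic functor is an $\M$-enriched functor $F\colon\fM\to\M$, and $(\ev F)_n=F(T^n)$. We extend $F$ to $\M$ by filtered colimits. If $F$ is homotopical, the extension preserves weak equivalences between all cofibrant objects. Indeed, fibrant replacements can be built from acyclic cofibrations between cofibrant objects of $\fM$ \cite[\S2]{DRO}, and $F$ preserves simplicial homotopy equivalences.

Call a functor \emph{multiplicative} if it is lax symmetric monoidal and comes with a monoidal transformation from the identity. The commutative monoids in motivic functors are precisely the multiplicative functors $\fM\to\M$. The enrichment is recovered from the maps $F(X)\wedge Y\to F(X)\wedge F(Y)\to F(X\wedge Y)$. Multiplicative functors can be composed. An endofunctor of unpointed presheaves which is multiplicative for the cartesian product and preserves the final object induces a multiplicative endofunctor of $\M$. An example is the injectively fibrant replacement of \cite[Lemma 2.2]{RSO}. Precomposing with it makes any commutative monoid homotopical.
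\vspace{0.1in}

We need a different replacement, compatible with Galois descent. In this section and the next, \emph{sheaf} refers to the topology generated by finite, jointly surjective families of finite \'etale maps, and $a$ denotes sheafification. If $A$ is degreewise a wedge of representables, or a retract of such an object, then $A\to aA$ is bijective on connected schemes and hence a weak equivalence. This applies to $\B\wedge X$ for cofibrant $X$.

Suppose a finite group $P$ acts on $A$, and $Z\to Z/P$ is a torsor of smooth $S$-schemes. The \emph{twisted form} of $A$ is the sheaf on smooth $Z/P$-schemes given by
\[
A^Z(U)=(aA)(U\times_{Z/P}Z)^P.
\]
If $A$ is a quasi-affine scheme, then $A^Z$ is represented by $(Z\times A)/P$.

\begin{lemma}\label{lem:R}
There is a multiplicative functor $R\colon\M\to\M$ with values in simplicial sheaves such that, for all $P$, $A$ and $Z$ as above, the map $A^Z\to(RA)^Z$ is a motivic weak equivalence over $Z/P$ with fibrant target.
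\end{lemma}

\begin{proof}
We adapt the Godement construction of \cite[Theorem 2.1.66]{MV}. For a sheaf $A$ set
\[
(\mathcal GA)(U)=\prod_{u\in U}A(\Spec\OO^h_{U,u}).
\]
This is functorial in $U$. A finite scheme over a henselian local scheme is a disjoint union of henselian local schemes. So for $U'\to U$ finite \'etale,
\[
(\mathcal GA)(U')=\prod_{u\in U}A(U'\times_U\Spec\OO^h_{U,u}).
\]
Thus $\mathcal G$ preserves sheaves and commutes with twisting. It is a monad, with multiplication given by projection to closed points.

On the small Nisnevich site of $U$, this monad is $\pi_*\pi^*$ for the morphism of topoi $\pi\colon\coprod_u(\Spec\kappa(u))_{\mathrm{Nis}}\to U_{\mathrm{Nis}}$. For sectionwise Kan $A$, the presheaf $\mathcal GA$ satisfies Nisnevich excision, and hence so does $\holim_\Delta\mathcal G^{\bullet+1}A$. The map from $A$ to this homotopy limit is a Nisnevich local equivalence. For truncated $A$ this holds because $\pi^*$ is conservative and left exact. The general case follows because Nisnevich Postnikov towers converge and $\mathcal G$ carries them to sectionwise Postnikov towers.

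Let $RA$ be the colimit obtained from $aA$ by applying, countably often and in turn, the singular functor of \cite{MV}, Kan's functor $\mathrm{Ex}^\infty$, and $\holim\mathcal G^{\bullet+1}$. Each of these preserves finite products and sheaves, and commutes with twisting. The same is true of filtered colimits. After twisting, every step is a motivic weak equivalence. Each fibrancy condition holds on a cofinal subsequence, and hence in the colimit.
\end{proof}

Let $\mathrm{Conf}_n(\A^r)\subseteq(\A^r)^n$ be the complement of the diagonals. Let $E_n$ be obtained from the \v Cech nerve of
\[
\coprod_{r\geq1}\mathrm{Conf}_n(\A^r)\longrightarrow S
\]
by forgetting the degeneracies and adding them back freely. It is cofibrant, and $\Sigma_n$ acts freely on its terms. Forgetting points makes $E_n$ contravariant for injections of finite sets. Hence the motivic spaces
\[
Y_n=E_{n+}\wedge(T^4)^{\wedge n}
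\]
admit equivariant maps $Y_{n+n'}\to Y_n\wedge Y_{n'}$ and a counit $Y_0\to S^0$. These are coassociative, and cocommutative up to the block permutation in $\Sigma_{n+n'}$.

For $X\in\fM$ define
\[
L_n(X)=\Hom\bigl(Y_n,\,R(\B\wedge X\wedge(T^2)^{\wedge n})\bigr),
\]
with $\Sigma_n$ acting by conjugation. Since $\B$ is a commutative monoid and $R$ is multiplicative, there are associative, unital and equivariant products
\[
L_n(X)\wedge L_{n'}(X')\longrightarrow L_{n+n'}(X\wedge X').
\]
They are commutative up to the block permutation. Therefore the induced products on the sectionwise orbit spaces $L_n(X)/\Sigma_n$ are strictly commutative.

The Bott element is represented by a map $T^2\to\B\wedge T$ in the unstable homotopy category \cite[Corollary 2.4]{RSO}. For each positive integer $m$ invertible in $\Lambda$, choose a map $T^4\to R(\B\wedge T^2)$ representing $m\beta^2$. It defines a global section $b_m$ of $L_1(S^0)$. Order the monomials $s$ in commuting symbols $b_m$ by divisibility, and let $|s|$ denote the degree. Multiplication by the $b_m$ gives a filtered diagram with colimit
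\[
\overline L(X)=\colim_s\,L_{|s|}(X)/\Sigma_{|s|}.
\]
The rule $(x/s)(x'/s')=xx'/ss'$ makes $\overline L$ a multiplicative functor.

Finally, let $\Lambda_\infty$ be the Bousfield--Kan completion \cite[I.4]{BK}. It is the totalization of the resolution by the monad of affine $\Lambda$-linear combinations. This monad is symmetric monoidal and preserves the point, so $\Lambda_\infty$, applied sectionwise, is multiplicative. Define
\[
F_\Lambda=\Lambda_\infty\circ\overline L.
\]
This is a commutative monoid in motivic functors. The term $n=0$ provides a map of commutative monoids $\B\wedge(-)\to F_\Lambda$.

\section{The homotopy type}
\label{sec:type}

We now identify $F_\Lambda$ under condition (iv). The main step is to compute the fixed points of $p$-subgroups on $L_n(X)$.

\begin{lemma}\label{lem:unipotent}
Every finite $p$-group $P$ embeds in a split unipotent group $N$ over $\FF_p$ such that $N/P$ is an affine space.
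\end{lemma}

\begin{proof}
The regular representation embeds $P$ in a group $N$ of upper unitriangular matrices. Choose a central series $N=N_0\supset N_1\supset\dotsb$ with quotients $\Ga$. Then $N/PN_{i+1}\to N/PN_i$ is a torsor under the quotient of $\Ga$ by a finite subgroup, which is again $\Ga$. Such torsors over affine schemes are trivial, and the claim follows by induction.
\end{proof}

\begin{proposition}\label{prop:fixed}
Let $S$ be an $\FF_p$-scheme, $P\subseteq\Sigma_n$ a $p$-subgroup, and $X\in\fM$ cofibrant. Then $L_n(X)^P\to L_n(X)$ is a sectionwise weak equivalence.
\end{proposition}

\begin{proof}
The constructions commute with restriction to smooth $S$-schemes, so we need only treat global sections. Put $A=\B\wedge X\wedge T^{2n}$. For a torsor $Z\to Z/P$ consider the motivic space
\[
\Psi_Z=\Hom\bigl((T^{4n})^Z,(RA)^Z\bigr)
\]
over $Z/P$. Apart from its base point, $(T^{4n})^Z$ is a simplicial smooth scheme whose degeneracies are inclusions of summands. By Lemma~\ref{lem:R}, $\Psi_Z$ is therefore fibrant and computes the derived internal mapping object from $(T^{4n})^Z$ to $A^Z$. Since $RA$ is a sheaf, for smooth equivariant $Z'\to Z$ the sections of $\Psi_Z$ over $Z'/P$ are
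\[
\Phi_P(Z')=\Map(Z'_+\wedge T^{4n},RA)^P.
\]
We use the same formula for simplicial objects with free degeneracies, where it gives the homotopy limit of the values on the terms. It follows that $\Phi_P(Z)\to\Phi_P(Z\times Z'')$ is a weak equivalence whenever $(Z\times Z'')/P$ is motivically contractible over $Z/P$.

This applies in two cases. For $Z''=N$ as in Lemma~\ref{lem:unipotent} we get an $N$-torsor, which is Zariski locally trivial with fiber an affine space. For $Z''=E_n$, let
\[
f\colon(Z\times\{1,\dots,n\})/P\longrightarrow Z/P
\]
be the associated finite \'etale cover. We then get, up to sectionwise equivalence, the \v Cech nerve of the scheme of closed embeddings of this cover into the affine spaces $\A^r$. Such embeddings exist Zariski locally, so the nerve is contractible. Consequently there are weak equivalences
\[
\Phi_P(E_n)\longrightarrow\Phi_P(E_n\times N)\longleftarrow\Phi_P(N),
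\]
and compatible ones for the trivial group. It remains to show that $\Phi_P(N)\to\Phi_1(N)\simeq\Phi_1(S)$ is a weak equivalence. This map restricts sections of $\Psi_N$ along a section of the affine space $N/P$ over $S$. By $\A^1$-invariance it suffices to show that $\Psi_N$ is weakly equivalent to a pullback from $S$.

We use the norm functor $f_\otimes$ on pointed motivic homotopy types \cite[\S\S3, 4.1]{BH}. It preserves simplicial colimits, acts on smooth quasi-projective schemes with disjoint base point by Weil restriction, and sends the Thom space of $\xi$ to that of $f_*\xi$. In each simplicial degree, the twisted form of $(T^d)^{\wedge n}$ is the Weil restriction of $T^d$. Hence
\[
\bigl((T^d)^{\wedge n}\bigr)^N\simeq f_\otimes T^d\simeq\mathrm{Th}(f_*\OO^d).
\]
The permutation representation of $P$ over $\FF_p$ is unipotent. So $f_*\OO$ is an iterated extension of trivial line bundles on the affine $\FF_p$-scheme $N/P$, and is trivial. Thus $(T^{4n})^N$ and $A^N$ are equivalent to pullbacks from $S$. The same follows for $\Psi_N$, because smooth pullback commutes with internal mapping objects.
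\end{proof}

\begin{lemma}\label{lem:orbits}
Let a finite group $\Gamma$ act on a simplicial set $L$, and trivially on $H_*(L;\Lambda)$. Suppose that $\Lambda=\Q$, or that $\Lambda=\Z_{(p)}$ and $L^P\to L$ is a weak equivalence for every $p$-subgroup $P$. Then $L\to L/\Gamma$ is a $\Lambda$-homology isomorphism.
\end{lemma}

\begin{proof}
Let $P$ be trivial in the first case and a Sylow $p$-subgroup in the second. The inclusion $L^P\to L$ is a weak equivalence on the fixed points of every subgroup of $P$, and hence on $P$-orbits. So $u\colon L\to L/P$ is a weak equivalence.

Let $v\colon L/P\to L/\Gamma$ be the projection. The transfer $\tau$ is defined on chains by $[x]\mapsto\sum_{g\in P\backslash\Gamma}[gx]$. On homology we have $v_*\tau=[\Gamma:P]$, and $\tau v_*u_*=[\Gamma:P]u_*$ because $\Gamma$ acts trivially. The index is invertible in $\Lambda$, so $v_*$ is bijective.
\end{proof}

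\begin{theorem}\label{thm:existence}
Assume condition (iv). There is a commutative monoid $F$ in motivic functors under $\B\wedge(-)$ with the following properties.
\begin{enumerate}[(a)]
\item For cofibrant $X\in\fM$, the motivic space $F(X)$ is fibrant and naturally equivalent to $\Omega^\infty(\KGL_\Lambda\wedge X)$. In particular, $F$ is homotopical.
\item The commutative symmetric ring spectrum $\ev F$ is an $\Omega$-spectrum. It is equivalent to $\Sigma^\infty\B[\beta^{-1}]\otimes\Lambda$ as an $E_\infty$-algebra over $\Sigma^\infty\B$.
\end{enumerate}
If $\Lambda=\Q$, or if $\Lambda=\Z_{(p)}$ and $S$ is an $\FF_p$-scheme, one can take $F=F_\Lambda$.
\end{theorem}

\begin{proof}
For $i\colon S_{\mathrm{red}}\to S$, the pair $(i^*,i_*)$ is a monoidal Quillen equivalence by the localization theorem \cite[Theorem 3.2.21]{MV}. If $F$ has the stated properties over $S_{\mathrm{red}}$, then $i_*Fi^*$ has them over $S$. So it is enough to prove the last assertion.

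Choose a sequence $m_1,m_2,\dots$ in which every positive integer invertible in $\Lambda$ occurs infinitely often. Right multiplication by $b_{m_{n+1}}$ makes the fibrant motivic spaces $R(\B\wedge X\wedge T^{2n})$ into a $T^4$-spectrum $\mathsf K(X)$. For cofibrant $X$ the map $\mathsf K(S^0)\wedge X\to\mathsf K(X)$ is a level equivalence. A spectrum is the homotopy colimit of the desuspended suspension spectra of its terms. Hence $\mathsf K(S^0)$ is the telescope of the elements $m_n\beta^2$ on $\Sigma^\infty\B$, which is $\KGL_\Lambda$ by (\ref{eq:snaith}).

Let $L_\infty(X)=\colim_nL_n(X)$, formed with the same multiplications. The equivalences $Y_n\to T^{4n}$ induce compatible, equivariant, sectionwise equivalences
\begin{equation}\label{eq:loops}
\Omega_T^{4n}R(\B\wedge X\wedge T^{2n})\longrightarrow L_n(X).
\end{equation}
Since $T$ is compact, $L_\infty(X)$ is a fibrant model for $\Omega^\infty\mathsf K(X)$, compatibly with smashing in the variable $X$. In particular $\ev L_\infty$ is an $\Omega$-spectrum modeling the telescope.

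On the left hand side of (\ref{eq:loops}), $\Sigma_n$ acts through even permutations of the factors $T$. These are the identity in the pointed homotopy category \cite[Lemma 4.4]{Vo}. So $\Sigma_n$ acts trivially on the homology of all sections of $L_n(X)$. The monomials $b_{m_1}\dotsm b_{m_n}$ are cofinal. By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:orbits}, the map $L_\infty(X)\to\overline L(X)$ is therefore a sectionwise $\Lambda$-homology isomorphism. Now consider
\[
L_\infty(X)\longrightarrow\Lambda_\infty L_\infty(X)\longrightarrow F_\Lambda(X).
\]
The second map is a sectionwise equivalence by \cite[I.5.5]{BK}. So is the first, by \cite[I.7.1, V.3, V.4]{BK}, since the sections of $L_\infty(X)$ are infinite loop spaces whose homotopy groups are $\Lambda$-modules. As $\Lambda_\infty$ takes values in Kan complexes, this proves (a) and shows that $\ev F_\Lambda$ is an $\Omega$-spectrum.

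The map $L_\infty\to F_\Lambda$ is a map of left modules over $\B\wedge(-)$ which preserves the unit. Hence the ring map $\Sigma^\infty\B\to\ev F_\Lambda$ induces localization at the elements $m\beta^2$ on bigraded homotopy presheaves. By the universal property of localization of $E_\infty$-rings, it extends to an equivalence of $E_\infty$-algebras $\Sigma^\infty\B[\beta^{-1}]\otimes\Lambda\to\ev F_\Lambda$.
\end{proof}

\begin{remark}
For $\Lambda=\Q$ the sheaf condition is not used. One can then take $R$ from \cite[Lemma 2.2]{RSO}, and (a) holds for all $X\in\fM$. In characteristic $p$ we claim homotopy invariance only on cofibrant objects, since sheafification can change the homotopy type of others. The obstruction below assumes only this form of invariance.
\end{remark}

\section{Multiplicative obstructions}
\label{sec:obstruction}

A commutative motivic functor has strictly equivariant power maps, and these can be composed with any invariant map of motivic spaces. We first construct an invariant map which detects the Thom class modulo a large power of a prime. Some geometry is required because its target has to be cofibrant.

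Fix a prime $\ell$ and an integer $k\geq2$, and put $G=\Z/\ell$ and $m=\ell^{k-1}$. The representation ring of $G$ is $R(G)=\Z[\sigma]/(\sigma^\ell-1)$. The Euler class of the reduced regular representation $\bar\rho$ is $e=\prod_{i=1}^{\ell-1}(1-\sigma^i)$. Evaluating characters gives
\begin{equation}\label{eq:euler}
e=\ell-\sum_{i=0}^{\ell-1}\sigma^i,\qquad e^2=\ell e,\qquad
e\prod_{i=1}^{\ell-1}(1-\sigma^iw)=e\sum_{i=0}^{\ell-1}w^i,
\end{equation}
where $w$ is an indeterminate.

Let $Q\subset\A^k\times\A^k\times\A^1$ be the quadric $\langle v,v'\rangle=z(1-z)$, pointed at the origin. By \cite{ADF} the complement of the affine space $Q_1=\{v=0,\ z=1\}$ is $\A^1$-contractible. Hence $A=C(Q,0)$ is weakly equivalent to $T^k$, with $K$-theoretic Thom class $[\OO_{Q_1}]$. Let $G$ permute the factors $A$ cyclically in
\[
X=C(\Gm,1)\wedge A^{\wedge\ell}.
\]
The simplicial suspension $\Sigma X$ is weakly equivalent to $T^{k\ell+1}$.

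\begin{proposition}\label{prop:invariant}
Over $\Z[1/\ell,\zeta_\ell]$ there is a strictly $G$-invariant map $q\colon X\to C$, where $C$ is cofibrant and finitely presentable and $\Sigma^\infty C$ is dualizable, with the following property. Over every algebraically closed field $\kappa$ of characteristic different from $\ell$, there is a class $c\colon\Sigma^\infty\Sigma C\to\KGL/m$ such that $q^*c$ generates $[\Sigma^\infty\Sigma X,\KGL/m]\cong\Z/m$.
\end{proposition}

\begin{proof}
Write $(\A^k)^\ell=\A^k\oplus V$ with $V=\bar\rho^{\oplus k}$. The action on $V\smallsetminus0$ is free, and we denote the quotient by $H(V)$. The representation $V$ is a sum of faithful characters. For such a character $\chi$, the closed subscheme $H(\chi)\cong\Gm$ of $H(V'\oplus\chi)$ has trivial normal bundle, and its complement is a line bundle over $H(V')$. By homotopy purity and induction, $\Sigma^\infty H(V)_+$ is a finite cell spectrum, and so is dualizable.

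Let $\Pi=\Gm\times Q^\ell$, with coordinates $u$ and $(v_i,v_i',z_i)$. Define
\[
\alpha_0=1+(u-1)z_1\dotsm z_\ell,\qquad
\alpha=\bigl(\alpha_0,\textstyle\sum_iv_i\bigr)\colon\Pi\to\A^{1+k},
\]
and let $x\colon\Pi\to V$ be the $V$-component of $v=(v_1,\dots,v_\ell)$. Where $v=0$, each $z_i$ is $0$ or $1$, so $\alpha_0$ is $1$ or $u$. Thus $\alpha$ and $x$ have no common zero. Since $\Pi$ is affine, $(\alpha,x)$ lifts to a map
\[
\Pi\longrightarrow J=\{(\alpha,\alpha',x,x'):\langle\alpha,\alpha'\rangle+\langle x,x'\rangle=1\}\subset\A^{1+k}\times\A^{1+k}\times V\times V^\vee.
\]
By averaging $\alpha'$ and $x'$ we make the lift equivariant.

Next we map $J$ invariantly to a smooth scheme, using a deformation space as in \cite{ADO}. Embed $(V\times V^\vee)/G$ as a closed subscheme of some $\A^r$. The equation $\langle x,x'\rangle=1$ cuts out a smooth closed subscheme $H'$, which is an affine bundle over $H(V)$. Let $I$ be its ideal in $\A^r$, and put
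\[
D=\Spec\OO(\A^r)[s,I/s].
\]
This scheme is smooth over the $s$-line, and its fiber over $0$ is the normal bundle of $H'$. Consider the invariant map $J\to\A^r\times\A^1$ given by $(x,x')$ and $s=\langle\alpha,\alpha'\rangle$. It pulls $I$ back to the ideal generated by the nonzerodivisor $s$. So it lifts uniquely to $D$, and the lift is invariant. We obtain an invariant map
\[
J\longrightarrow W=D\times_{\A^1}(\A^{1+k}\times\A^{1+k}),
\]
where the second factor maps to $\A^1$ by $\langle\alpha,\alpha'\rangle$.

The function $\alpha\colon W\to\A^{1+k}$ is smooth. Its zero fiber $W_0$ is an iterated affine bundle over $H(V)$. By purity,
\[
C=C(W,W\smallsetminus W_0)\simeq T^{1+k}\wedge H(V)_+,
\]
so $\Sigma^\infty C$ is dualizable. If one of the $\ell+1$ factors of a point of $\Pi$ is at its base point, then $\alpha_0=1$ and the point maps to $W\smallsetminus W_0$. Hence $\Pi\to W$, together with the maximum $(\Delta^1)^{\ell+1}\to\Delta^1$ of the cone coordinates, defines an invariant map $q\colon X\to C$.

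Now work over $\kappa$. Equivariant localization for $0\in V$ \cite{Th} gives an exact sequence
\[
K_1(H(V);\Z/m)\xrightarrow{\ \partial\ }R(G)/m\xrightarrow{\ e^k\ }R(G)/m.
\]
By (\ref{eq:euler}) we have $e^k=me$, so there is a class $c_0$ with $\partial c_0=1$. Let $c$ be its pullback to $K_1(W_0;\Z/m)\cong[\Sigma^\infty\Sigma C,\KGL/m]$.

Since $\Pi_+\to X$ has a stable section, we can identify $q^*c$ in $K_1(\Pi;\Z/m)$. Let $c_1$ be the class obtained by pulling $c_0$ back to $V\smallsetminus0$ and pushing it forward to $(\A^{1+k}\oplus V)\smallsetminus0$. The map $\alpha$ is smooth on this scheme, on $J$ and on $W$. So by Tor-independent base change, $c$ and $c_1$ have the same image on $J$, and hence on $\Pi$.

The boundary of $c_1$ at the origin is $1$. This determines $c_1$, because $K_1(\kappa;\Z/m)=0$. Up to sign, $c_1$ is therefore the pushforward of the unit $\alpha_0$ from the punctured axis $\{v=0\}$. The preimage of this axis in $\Pi$ is transverse and has $2^\ell$ components, indexed by $(z_i)\in\{0,1\}^\ell$. We have $\alpha_0=u$ on $\Gm\times Q_1^\ell$, and $\alpha_0=1$ on all other components. Thus $q^*c=\pm[u]\times[\OO_{Q_1}]^{\times\ell}$, which is a generator.
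\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $\ell$ be a prime which is not nilpotent on $S$. Let $F$ be a homotopical commutative monoid in motivic functors, and put $\EE=\ev F$. Suppose that, for some integer $d$ prime to $\ell$, $d$ times the unit
\[
\Sigma^{-2,-1}\Sigma^\infty\PP^1=\mathbf 1\longrightarrow\EE
\]
extends over $\Sigma^{-2,-1}\Sigma^\infty\PP^\ell$. Then no map $\EE\to\KGL_{(\ell)}$ in $\SH(S)$ preserves the unit.
\end{theorem}

\begin{proof}
Suppose $\phi$ is such a map. Composing $F$ with the replacement of \cite[Lemma 2.2]{RSO}, we may assume that its values on $\fM$ are fibrant. By compactness, for large $k$ the given extension is represented by a map
\[
y\colon Y\longrightarrow F(A).
\]
Here $Y$ is a cofibrant model for $\PP^\ell\wedge T^{k-1}$, and the restriction of $y$ to $\PP^1\wedge T^{k-1}\simeq A$ is $d$ times the unit in the pointed homotopy category. Note that $Y$ is equivalent to the Thom space of $\xi=\OO(1)\oplus\OO^{k-1}$ on $\PP^{\ell-1}$, and $\PP^1\wedge T^{k-1}$ corresponds to a fiber. Since $F$ is commutative, the $\ell$-th power of $y$ gives a strictly $G$-equivariant map
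\begin{equation}\label{eq:power}
C(\Gm,1)\wedge Y^{\wedge\ell}\longrightarrow F(X).
\end{equation}

Choose a level equivalence from the sphere spectrum to a spectrum $\mathsf S$ whose terms are cofibrant and fibrant. As $F$ is homotopical, $\EE\to F(\mathsf S)$ is a level equivalence. The enrichment of $F$ gives a $G$-invariant map of spectra
\begin{equation}\label{eq:pairing}
F(X)\wedge\Hom(X,\mathsf S)\longrightarrow F(\mathsf S).
\end{equation}
Restrict to the \'etale $S$-scheme $S'=S\times\Spec\Z[1/\ell,\zeta_\ell]$, which is nonempty by hypothesis. Combining (\ref{eq:power}) and (\ref{eq:pairing}) with the map $q$ of Proposition~\ref{prop:invariant} gives a strictly invariant map
\begin{equation}\label{eq:invariant}
C(\Gm,1)\wedge Y^{\wedge\ell}\wedge\Hom(C,\mathsf S)\longrightarrow F(\mathsf S),
\end{equation}
where $G$ acts only on $Y^{\wedge\ell}$. The spectrum $\Hom(C,\mathsf S)$ is the dual of $\Sigma^\infty C$, because $C$ is cofibrant and compact. After suspending and dualizing, (\ref{eq:invariant}) becomes a stable map from the simplicial homotopy orbits
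\[
T\wedge(Y^{\wedge\ell})_{hG}\longrightarrow\EE\wedge\Sigma C.
\]
Pull back to an algebraically closed field $\kappa$ over $S'$. Then compose with $\phi\wedge c$ and the action of $\KGL_{(\ell)}$ on $\KGL/m$. We obtain a class
\[
\gamma\colon T\wedge(Y^{\wedge\ell})_{hG}\longrightarrow\KGL/m
\]
with two properties.
\begin{enumerate}[(1)]
\item Its restriction along the diagonal to $T\wedge Y\wedge BG_+$ is pulled back from $T\wedge Y$. Indeed, on the diagonal (\ref{eq:invariant}) is an actual map between spectra with trivial $G$-action.
\item Its restriction to the bottom cell $T^{k\ell+1}$ is the generator $d^\ell q^*c$. Indeed, on this cell (\ref{eq:power}) is $d^\ell$ times the unit $X\to F(X)$. On the unit, (\ref{eq:pairing}) is evaluation followed by $\mathsf S\to F(\mathsf S)$, and $\phi$ is unital.
\end{enumerate}

We show that these are incompatible. By Suslin's theorems \cite{Su1,Su2} there is an equivalence $K(\kappa)/m\simeq ku/m$ compatible with representations of $G$. Together with Atiyah's completion theorem \cite{At1} and the projective bundle formula, this gives
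\[
(\KGL/m)^{0,0}(\PP^{\ell-1}\times BG)=(\Z/m)[\sigma,t]/(\sigma^\ell-1,\,t^\ell),\qquad t=1-[\OO(-1)].
\]
The right hand side is a local ring.

The space $Y^{\wedge\ell}$ is equivalent to the Thom space of the $G$-equivariant bundle $\xi^{\times\ell}$ on $(\PP^{\ell-1})^\ell$. By the Thom isomorphism, $\gamma$ is the product of its equivariant Thom class with a class on the homotopy orbits of $(\PP^{\ell-1})^\ell$. By (2), the restriction of the latter class to the diagonal is a unit of our local ring. Over the diagonal we have $\xi^{\times\ell}=\xi\oplus(\xi\otimes\bar\rho)$. So under the Thom isomorphism for $\xi$, the class in (1) is a unit multiple of
\[
\lambda_{-1}(\xi^\vee\otimes\bar\rho)=e^{k-1}\prod_{i=1}^{\ell-1}\bigl(1-\sigma^i(1-t)\bigr).
\]
By (1) this unit multiple is unchanged by the substitution $\sigma=1$. It is therefore zero. On the other hand, (\ref{eq:euler}) gives
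\[
\lambda_{-1}(\xi^\vee\otimes\bar\rho)=\ell^{k-2}e\sum_{i=0}^{\ell-1}(1-t)^i
\equiv-\ell^{k-2}(1+\sigma+\dots+\sigma^{\ell-1})\,t^{\ell-1}\pmod{\ell^{k-1}},
\]
which is nonzero. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:no}
If condition (iv) fails, then none of $\KGL_\Lambda$, its effective cover $\mathsf{kgl}_\Lambda$, and $\MGL_\Lambda$ is represented by a commutative monoid in motivic functors. This applies to $\Lambda=\Z$ over every nonempty base.
\end{corollary}

\begin{proof}
At most one prime is nilpotent on $S$. So if (iv) fails, some prime $\ell$ is neither invertible in $\Lambda$ nor nilpotent on $S$. The three spectra are oriented and admit unital maps to $\KGL_{(\ell)}$.
\end{proof}

\begin{remark}\label{rem:top}
The proof of Theorem~\ref{thm:obstruction} applies to commutative monoids in continuous functors on finite pointed CW complexes, with $\mathbf{CP}^\ell$ and $KU$ in place of $\PP^\ell$ and $\KGL$. One omits the factor $\Gm$ and the suspension, and takes $X=(S^{2k})^{\wedge\ell}$ and $C=X/G$. Then $C$ is the $2k$-fold suspension of the unreduced suspension of the lens space $S(V)/G$. The Gysin sequence and the relation $e^k=me$ provide the class $c$. Hence $KU$, $ku$ and $MU$ are not represented by such commutative monoids. Taking $\ell=3$ and $d=2$ excludes $KO$ and $ko$ as well.
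\end{remark}

\section{The zeroth space}
\label{sec:zero}

It remains to treat conditions (ii) and (iii). The first argument below uses unstable operations, in the manner of Riou \cite{Ri}.

Recall that $\Z\times\BGL\to K_\Z$ is a motivic weak equivalence over any base \cite[\S4.3]{MV}, \cite{Ci}. Hence $K_\Z$, and its filtered colimit $K_\Lambda$, are stable under base change in the $\infty$-categories $\mathcal H(S)$ of motivic spaces. Motivic localization and base change preserve finite products. Let $\mathcal T$ be the opposite of the category of finitely generated polynomial rings over $\Z$. By \cite[5.5.9.2, 4.2.4.4]{HTT}, every product preserving functor from $\mathcal T$ to presheaves of spaces is modeled by a presheaf of simplicial commutative rings.

\begin{proposition}\label{prop:rings}
Condition (iv) implies (iii).
\end{proposition}

\begin{proof}
Connective $E_\infty$-algebras over $\Q$ are equivalent to simplicial commutative $\Q$-algebras \cite[25.1.2.2]{SAG}. This settles the case $\Lambda=\Q$.

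Let $\Lambda=\Z_{(p)}$. By base change and the equivalence $\mathcal H(S)\simeq\mathcal H(S_{\mathrm{red}})$, we may assume $S=\Spec\FF_p$. Locally $K_\Lambda$ is the product of the discrete set $\Lambda$ with its rank zero part. On rank zero parts, $K_\Z\to K_\Lambda$ is stalkwise a $\Lambda$-homology isomorphism. Since $K_\Lambda=\Omega^\infty\KGL_\Lambda$, the space $\Map(K_\Lambda^n,K_\Lambda)$ is thus a product of copies of $\Map(\BGL^n,K_\Lambda)$. The $i$-th homotopy group of the latter consists of power series in Chern classes with coefficients in $K_i(\FF_p)\otimes\Z_{(p)}$. It vanishes for $i>0$ by Quillen's computation \cite{Qu}.

The powers of $K_\Lambda$ therefore span an ordinary category inside $\mathcal H(S)$. So the ring structure on $K_\Lambda$ in the homotopy category lifts to a product preserving functor $\mathcal T\to\mathcal H(S)$.
\end{proof}

\begin{proposition}\label{prop:lewis}
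Each of the conditions (ii) and (iii) implies (iv).
\end{proposition}

\begin{proof}
Suppose the prime $\ell$ is neither invertible in $\Lambda$ nor nilpotent on $S$. Let $\kappa$ be the separable closure of the residue field at a generic point of $S[1/\ell]$.

In case (ii), level zero is a presheaf of simplicial commutative monoids modeling $\Omega^\infty\KGL_\Lambda$. Evaluate it on the strict henselization at this generic point, and use the nilinvariance of homotopy $K$-theory. In case (iii), pull back the corresponding functor $\mathcal T\to\mathcal H(S)$ to $\kappa$ and take global sections. Either way, a component of $K_\Lambda(\kappa)$ is equivalent to a connected simplicial commutative monoid, and hence to a product of Eilenberg--Mac Lane spaces.

By \cite{Su1,Su2} its $\ell$-completion is that of $BU$. This is not such a product: the Hurewicz image of $\pi_{2n}BU$ is divisible by $(n-1)!$, so the Hurewicz map does not split at $\ell$ for $n>\ell$.
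\end{proof}

\begin{proof}[Proof of the theorem in the introduction]
Condition (iv) implies (i), (ii) and the final assertion by Theorem~\ref{thm:existence}, and it implies (iii) by Proposition~\ref{prop:rings}. The converse implications are Corollary~\ref{cor:no} and Proposition~\ref{prop:lewis}.
\end{proof}

\end{document}
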